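# A short proof that closed geodesics on ball quotients of second type are simple

Claude

*Autonomous unpublished manuscript*

**Abstract.** Douba, McReynolds, Paupert and Vittore proved that all closed geodesics in an arithmetic complex hyperbolic surface of second type are simple. We give a proof of a few lines. If two conjugate loxodromic matrices have intersecting axes, then their difference is singular. In a division algebra, they are therefore equal. In a separate section we extend the theorem to every even complex dimension.

## 1. Known results and what is new

Closed geodesics are taken to be primitive. Chinburg and Reid [CR] constructed closed hyperbolic 3-manifolds all of whose closed geodesics are simple. The following complex hyperbolic counterpart applies in particular to all fake projective planes.

**Theorem 1** (Douba–McReynolds–Paupert–Vittore [DMPV, Theorem 1.1]). *All closed geodesics in an arithmetic complex hyperbolic surface of second type are simple.*

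To my knowledge, the only previous proof is the one in [DMPV]. It starts from conjugate loxodromic elements $A,B$ with intersecting axes and has four steps.

1. Two Korányi–Reimann cross-ratios of the four fixed points are shown to be real.
2. These are substituted into a trace formula of Will [W, (5.8)] to show that $\operatorname{tr}(A^{-1}B)$ is real.
3. Cocompactness makes $A^{-1}B$ loxodromic. The description of elements with real trace [PW, Proposition 2.3] then shows that its holonomy is $\pm1$.
4. A loxodromic element of a lattice of second type is shown to have holonomy of infinite order.

**What is new.** We observe that $A$ and $B$ are conjugate by a *complex reflection*. In suitable coordinates they therefore share a $2\times2$ block, so $A-B$ is visibly singular. This proves Theorem 1 without cross-ratios, trace formulas, holonomy or cocompactness. The complete proof is in Section 2.

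We keep two ideas from [DMPV]: the standard passage from a self-intersection to two intersecting axes, and the use of a nonzero singular element of the division algebra as the final contradiction (see their Proposition 3.1).

Section 3, which is not needed for Theorem 1, extends the result to all even complex dimensions. This extension also appears to be new.

## 2. Proof of Theorem 1

### The setting

Give $\mathbb C^3$ the Hermitian form $-|z_0|^2+|z_1|^2+|z_2|^2$. The complex hyperbolic plane $\mathbf H^2_{\mathbb C}$ is the unit ball in $\mathbb C^2$, where a point $u$ stands for the line spanned by $(1,u)$. The group $\mathrm U(2,1)$ acts transitively, its subgroup $\mathrm U(2)$ acts linearly, and the geodesics through $0$ are the diameters. See [G] for this model.

A loxodromic element of $\mathrm U(2,1)$ translates along an oriented geodesic, its *axis*. The forward and backward endpoints of the axis are the eigenlines for the eigenvalues of largest and smallest modulus. The orthogonal complement of their span is invariant, so it is the third eigenline. Thus:

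> **(L)** A loxodromic element of $\mathrm U(2,1)$ is determined by its eigenvalues and its oriented axis.

A lattice $\Gamma<\mathrm{SU}(2,1)$ is *arithmetic of second type* if, up to conjugacy, it is commensurable with the special unitary group of an order in a division algebra $D$ with an involution of the second kind. Here $D$ is central of degree 3 over a CM field $E\subset\mathbb C$, and $D\subset D\otimes_E\mathbb C=\mathrm M_3(\mathbb C)$. The surfaces in Theorem 1 are the manifolds $\Gamma\backslash\mathbf H^2_{\mathbb C}$ for such $\Gamma$. We use only one immediate consequence of the definition:

> **(D)** There is a division algebra $D\subset \mathrm M_3(\mathbb C)$ that contains a positive power of every element of $\Gamma$.

### The proof

**Lemma.** *If $A,B\in\mathrm U(2,1)$ are loxodromic, have the same eigenvalues, and have axes that meet, then $A-B$ is singular.*

*Proof.* Conjugate both matrices so that their axes pass through $0$. The axes are then diameters, pointing towards unit vectors $u,v\in\mathbb C^2$. After a further conjugation by an element of $\mathrm U(2)$, the vector $u-v$ lies on the second coordinate axis. Then $u_1=v_1$, hence $|u_2|=|v_2|$, and so $v_2=\zeta u_2$ for some $\zeta$ with $|\zeta|=1$.

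The matrix $R=\operatorname{diag}(1,1,\zeta)\in\mathrm U(2,1)$ carries the oriented axis of $A$ to that of $B$. By (L), $B=RAR^{-1}$. Conjugation by $R$ affects only the last row and the last column, so

$$
A-B=\begin{pmatrix}0&0&*\\ 0&0&*\\ *&*&*\end{pmatrix}.
$$

The first two columns are linearly dependent. ∎

*Proof of Theorem 1.* Suppose that a closed geodesic in $\Gamma\backslash\mathbf H^2_{\mathbb C}$ is not simple. Then two distinct lifts of it meet, and these lifts are the axes of conjugate loxodromic elements $A,B\in\Gamma$. By (D), there is $N\ge1$ with $A^N,B^N\in D$. By the Lemma, the element $A^N-B^N$ of $D$ is singular. Since $D$ is a division algebra, $A^N=B^N$. So the two axes coincide, a contradiction. ∎

### Remarks

1. The argument does not need $\Gamma$ to act freely. For any subgroup $\Gamma<\mathrm U(2,1)$ satisfying (D), it shows that two $\Gamma$-translates of the axis of a loxodromic element of $\Gamma$ are equal or disjoint.

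2. For $g\in\mathrm{SU}(2,1)$ we have $\det(I-g)=\overline{\operatorname{tr}g}-\operatorname{tr}g$. Taking $g=A^{-1}B$ shows that, in $\mathrm{SU}(2,1)$, the Lemma is equivalent to the real-trace assertion of [DMPV, Theorem 4.1]. So that assertion also follows without Will's formula.

## 3. An extension to all even dimensions

**Theorem 2.** *Let $n\ge2$ be even and put $d=n+1$. Let $E\subset\mathbb C$ be a CM field, and let $D\subset D\otimes_E\mathbb C=\mathrm M_d(\mathbb C)$ be a central division algebra of degree $d$ over $E$. Let $\Gamma<\mathrm{SU}(n,1)$ be a discrete group that acts freely on $\mathbf H^n_{\mathbb C}$ modulo scalars and has a finite-index subgroup contained in $D$. Then all closed geodesics in $\Gamma\backslash\mathbf H^n_{\mathbb C}$ are simple.*

This applies to the torsion-free arithmetic lattices in $\mathrm{SU}(n,1)$ built from division algebras of degree $n+1$; see [McR, §2.3.2] or [BFMS, §9.1] for the construction. These lattices are cocompact, so we obtain closed examples in every even complex dimension.

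We use the standard fact that a loxodromic element of $\mathrm U(n,1)$ has simple eigenvalues $\lambda_1$ and $\lambda_2=1/\overline{\lambda_1}$, with $|\lambda_1|>1$, whose eigenlines are the endpoints of its axis. Its other eigenvalues have modulus 1 (see [CG, Theorem 3.4.1]).

*Proof.* Let $A,B\in D\cap\mathrm U(n,1)$ be loxodromic, with the same eigenvalues and with axes that meet. As in Section 2, it suffices to show that $A-B$ is singular.

**Step 1: Galois symmetry.** Let $G=\operatorname{Aut}(\mathbb C/E)$, acting entrywise on vectors and matrices, and let $\sigma\in G$. The maps $X\mapsto X$ and $X\mapsto\sigma(X)$ on $D$ extend to two $\mathbb C$-algebra isomorphisms $D\otimes_E\mathbb C\to\mathrm M_d(\mathbb C)$. Every $\mathbb C$-algebra automorphism of $\mathrm M_d(\mathbb C)$ is inner, so there is an invertible matrix $g$ with $g\,\sigma(X)=Xg$ for all $X\in D$.

Hence $S_\sigma(z)=g\,\sigma(z)$ is a $\sigma$-semilinear bijection of $\mathbb C^d$ that commutes with $D$. For both $A$ and $B$, it maps the $\lambda$-eigenspace onto the $\sigma(\lambda)$-eigenspace.

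Since $E[A]\subset D$ is a field, $A$ is annihilated by an irreducible polynomial over $E$. So $A$ is diagonalizable, and $G$ permutes its eigenvalues transitively. One eigenspace is a line, so all of them are. The same holds for $B$. Thus the common set $\Lambda$ of eigenvalues has $d$ elements.

**Step 2: a triangle of eigenvalues.** Consider the graph on $\Lambda$ whose edges are the pairs $\{\sigma\lambda_1,\sigma\lambda_2\}$ for $\sigma\in G$. By transitivity, all vertices have the same positive degree. This degree is not 1, because $d$ is odd. So there is an edge $\{\lambda_2,\lambda_3\}$ with $\lambda_3\ne\lambda_1$.

The map $\iota(\lambda)=1/\overline\lambda$ exchanges $\lambda_1$ and $\lambda_2$ and fixes the rest of $\Lambda$. It takes edges to edges, since $\iota\sigma=\sigma'\iota$, where $\sigma'(z)=\overline{\sigma(\overline z)}$ defines an element of $G$ because $\overline E=E$. Therefore $\{\lambda_1,\lambda_3\}$ is also an edge.

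**Step 3: linear algebra.** For $i=1,2,3$, let $p_i$ and $q_i$ be $\lambda_i$-eigenvectors of $A$ and $B$ respectively. The common point of the axes gives a linear relation among $p_1,p_2,q_1,q_2$. All four coefficients are nonzero, since that point is not an endpoint of either axis. By Steps 1 and 2, there is such a relation among $p_i,p_j,q_i,q_j$ for every pair $i\neq j$ in $\{1,2,3\}$.

Put $V=\operatorname{span}(p_1,p_2,p_3)$ and $W=\operatorname{span}(q_1,q_2,q_3)$. If $V=W$, this space has signature $(2,1)$, is invariant under $A$ and $B$, and its projectivization contains both axes. The Lemma then shows that $A-B$ is singular on $V$.

Suppose that $V\ne W$. (This is the configuration of Desargues' theorem in space.) After rescaling, the relations for the pairs $\{1,2\}$ and $\{2,3\}$ read

$$
x:=p_1+p_2=q_1+q_2,\qquad y:=p_2+p_3=tq_2+q_3
$$

for some $t\in\mathbb C$. Since $\dim(V\cap W)\le2$, the independent vectors $x,y$ span $V\cap W$.

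The relation for $\{1,3\}$ gives a nonzero vector in $\operatorname{span}(p_1,p_3)\cap\operatorname{span}(q_1,q_3)$. This vector lies in $V\cap W$ and has no $p_2$-component, so it is a multiple of

$$
x-y=p_1-p_3=q_1+(1-t)q_2-q_3 .
$$

It has no $q_2$-component either, so $t=1$. Put $w=p_2-q_2$. Then $p_1-q_1=p_3-q_3=-w$, and therefore

$$
(A-B)x=(\lambda_2-\lambda_1)w,\qquad (A-B)y=(\lambda_2-\lambda_3)w .
$$

So $A-B$ maps a plane into a line, and is singular. ∎

## References

[BFMS] U. Bader, D. Fisher, N. Miller, M. Stover, *Arithmeticity, superrigidity and totally geodesic submanifolds of complex hyperbolic manifolds*, arXiv:2006.03008.

[CG] S. Chen, L. Greenberg, *Hyperbolic spaces*, in *Contributions to Analysis*, Academic Press, New York (1974), 49–87.

[CR] T. Chinburg, A. W. Reid, *Closed hyperbolic 3-manifolds whose closed geodesics all are simple*, J. Differential Geom. **38** (1993), 545–558.

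[DMPV] S. Douba, D. B. McReynolds, J. Paupert, J. Vittore, *Complex hyperbolic surfaces whose closed geodesics are all simple*, arXiv:2610.01806 (2026).

[G] W. M. Goldman, *Complex Hyperbolic Geometry*, Oxford University Press (1999).

[McR] D. B. McReynolds, *Cusps of arithmetic orbifolds*, arXiv:math/0606571.

[PW] J. Paupert, P. Will, *Real reflections, commutators, and cross-ratios in complex hyperbolic space*, Groups Geom. Dyn. **11** (2017), 311–352.

[W] P. Will, *Traces, cross-ratios and 2-generator subgroups of* $\mathrm{PU}(2,1)$, Canad. J. Math. **61** (2009), 1407–1436.
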